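\documentclass[12pt]{amsart}
\usepackage{amssymb}
\parskip=\medskipamount

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\hk}{\widehat{\kappa}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks[1]

\title{Jacobi parameters of general convolution semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $n$-th Jacobi parameters of any convolution semigroup $\{\mu_t\}$ with an exponential moment are given by series in $1/t$ which converge uniformly for complex $\abs{t} \geq M n$, and whose first two terms are those of a Meixner semigroup. The moment condition is necessary, and the order of the radius is optimal. For the free and two-state free convolutions, and compactly supported measures, the same holds with a radius independent of $n$. We then describe the opposite regime, $n \to \infty$, for infinitely divisible distributions with an exponential moment. There the geometric mean of the first $n$ off-diagonal parameters is $n^{2 - 1/m + o(1)}$, and is asymptotically proportional to $t^{1/m}$, where $m$ is a positive integer or infinity. Finally, we find all monotone convolution semigroups with polynomial Jacobi parameters.
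\end{abstract}

\maketitle

\section{Introduction.}

A probability measure with finite moments can be described by its cumulants $\kappa_j$, or by the Jacobi parameters $\beta_n, \gamma_n$ in the recursion
\[
x P_n(x) = P_{n+1}(x) + \beta_n P_n(x) + \gamma_{n-1} P_{n-1}(x)
\]
for its monic orthogonal polynomials. Along a convolution semigroup $\{\mu_t\}$, the cumulants are simply $t \kappa_j$. The Jacobi parameters are ratios of Hankel determinants, whose degrees in $t$ grow like $n^2$. For the Meixner class, almost everything in these ratios cancels:
\[
\beta_n(t) = \kappa_1 t + b n, \qquad \gamma_{n-1}(t) = n \bigl(\kappa_2 t + c (n-1)\bigr).
\]
Anshelevich and M{\l}otkowski \cite{AM} proved that no other semigroup has Jacobi parameters polynomial in $t$, and obtained parallel results for the free and two-state free convolutions. This leaves the question of how the Jacobi parameters of all the other semigroups depend on time.

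Our main result is that the Meixner formulas are the beginning of a universal expansion, which converges as long as $n$ is at most a small multiple of $t$. In particular, if $\mu$ has an exponential moment, then for some $b, c, M$,
\begin{equation}
\label{Intro}
\beta_n(t) = \kappa_1 t + b n + O\Bigl(\frac{n^2}{\abs{t}}\Bigr), \qquad
\frac{\gamma_{n-1}(t)}{n} = \kappa_2 t + c (n-1) + O\Bigl(\frac{n^2}{\abs{t}}\Bigr),
\end{equation}
uniformly over all $n$ and all complex $t$ with $\abs{t} \geq M n$. The $n$-th Hankel determinant has no zeros in this region. Conversely, \eqref{Intro} implies that $\mu$ has an exponential moment. Nothing is assumed about the local structure of $\mu$, which may be discrete or singular. The underlying estimate, Theorem~\ref{Thm:Main}, does not even require a semigroup or positivity. Its only hypothesis is a bound on the cumulants, of the type used in the theory of large deviations \cite{SS}.

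As a formal series, the expansion is known in many-body physics, where $t$ is the volume and the Jacobi parameters are the Lanczos coefficients. It is the plaquette expansion of Hollenberg \cite{H}, whose first two orders were established in \cite{Li,WH}. Witte and Bessis \cite{WB} showed that all of its coefficients are polynomials in $n$. They passed to the limit $n/t \to s$ term by term, and described the limit by a saddle point and Coulomb fluid calculation. To justify this passage one needs a bound on the series which is uniform in $n$, and to our knowledge none was available. Our bound proves the scaling limit for $s$ in an explicit disk. The limit determines the measure, so that the Meixner class is already characterized by asymptotic linearity.

The proof rests on an exact recursion for the Jacobi parameters in terms of the cumulants. Combinatorial formulas going in the other direction were found in \cite{Le,Ml}, and the lack of a simple relation in the classical case was noted in \cite{AM}. Our recursion has the same form for the classical and the free cumulants. So the same argument shows that every compactly supported free convolution semigroup has Jacobi parameters within $O(1/t)$ of free Meixner ones, uniformly in $n$. We deduce the corresponding statement for the two-state free convolution. Each of the three classes in \cite{AM} is thus the first approximation to a general semigroup.

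For fixed $t$ and $n \to \infty$ the picture is different, and it depends on arithmetic. For every infinitely divisible $\mu$ with an exponential moment, we show that the geometric mean $\Gamma_n(t)$ of $\gamma_0(t), \ldots, \gamma_{n-1}(t)$ satisfies
\[
\Gamma_n(t) = n^{2 - 1/m + o(1)}, \qquad \lim_{n \to \infty} \frac{\Gamma_n(t)}{\Gamma_n(1)} = t^{1/m},
\]
where $m \in \{1, 2, \ldots, \infty\}$ is read off from the L\'evy measure. The linear case $m=1$ consists of the Gaussian and Poisson distributions, and there are no growth exponents strictly between $1$ and $3/2$. We make no claims about the intermediate regime, in which $n/t$ is large but bounded. In the last section we settle the case of the monotone convolution, which was left open in \cite[Section~4]{AM}.

\section{Background.}

\subsection{Jacobi parameters.}
Since $t$ will be complex, we work with linear functionals $\phi$ on $\mathbb{C}[x]$ such that $\phi(1) = 1$; see \cite{Ch}. Put $\Delta_n = \det (\phi(x^{i+j}))_{i,j=0}^n$. If $\Delta_0, \ldots, \Delta_{n-1} \neq 0$, there are unique monic orthogonal polynomials $P_0, \ldots, P_n$, and
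\[
h_n := \phi(P_n^2) = \Delta_n / \Delta_{n-1}, \qquad \gamma_{n-1} = h_n / h_{n-1}.
\]
If also $h_n \neq 0$, then $\beta_n = \phi(x P_n^2)/h_n$.

We write $G_\phi(z) = \sum_{j \geq 0} \phi(x^j) z^{-j-1}$ and $F_\phi = 1/G_\phi$, as formal series. If $\gamma_0 \neq 0$, the equation
\[
F_\phi(z) = z - \beta_0 - \gamma_0 G_\tau(z)
\]
defines the \emph{stripped} functional $\tau$. Its Jacobi parameters are $\beta_{n+1}, \gamma_{n+1}$.

\subsection{Cumulants.}
The classical cumulants of $\phi$ are defined by
\[
\phi(e^{zx}) = e^{\Psi(z)}, \qquad \Psi(z) = \sum_{j \geq 1} \kappa_j \frac{z^j}{j!},
\]
and the free cumulants \cite{NS} by $z G_\phi(z) = 1 + \sum_{j \geq 1} \kappa_j G_\phi(z)^j$. In either case, each complex sequence is the cumulant sequence of exactly one functional. To treat the two cases together, we put $\ell_0 = 0$, and for $n \geq 1$,
\[
\ell_n = n \ \text{ (classical case)}, \qquad \ell_n = 1 \ \text{ (free case)}.
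\]
We write $\ell_n! = \ell_1 \cdots \ell_n$, with $\ell_0! = 1$. We always assume $\kappa_2 \neq 0$, and denote
\[
\hk_j = \frac{\kappa_j}{\kappa_2}, \qquad b = \hk_3, \qquad c = \frac{\hk_4 - \hk_3^2}{\ell_2}.
\]

All measures below have finite moments and are not point masses. For such a measure $\mu$ and $t \in \mathbb{C}$, $\mu_t$ is the functional with cumulants $t \kappa_j$. For $t \in \mathbb{N}$ it is the convolution power of $\mu$. The numbers $\hk_j, b, c$ do not depend on $t$.

\begin{Defn}
The (classical or free) \emph{Meixner semigroup} with parameters $\kappa_1, \kappa_2, b, c$ consists of the functionals with
\begin{equation}
\label{Meixner}
\beta_n(t) = \kappa_1 t + b \ell_n, \qquad \gamma_{n-1}(t) = \ell_n (\kappa_2 t + c \ell_{n-1}).
\end{equation}
The probability measures among them form the Meixner class, respectively the free Meixner class.
\end{Defn}

The cumulants of the functionals \eqref{Meixner} are proportional to $t$. This is standard for $c \geq 0$, see \cite{AM}, and it holds for all $c$ because it is a polynomial identity.

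\section{Jacobi parameters and cumulants.}

Define an operator $A$ on polynomials by
\[
A f = f' \ \text{ (classical case)}, \qquad
(A f)(x) = \phi_y \Bigl( \frac{f(x) - f(y)}{x - y} \Bigr) \ \text{ (free case)}.
\]
Thus $A 1 = 0$, and $A x^n$ has leading term $\ell_n x^{n-1}$. In the classical case, the following lemma is the familiar cumulant expansion \cite{Ba} applied to a product.

\begin{Lemma}
\label{Lemma:Identity}
For all polynomials $f, g$,
\[
\phi(x f g) = \sum_{i, j \geq 0} \frac{\kappa_{i+j+1}}{\ell_i! \, \ell_j!} \, \phi(A^i f \cdot A^j g).
\]
\end{Lemma}

\begin{proof}
It suffices to check this on generating functions. In the classical case take $f = e^{zx}$ and $g = e^{wx}$. Both sides are then $\Psi'(z+w) e^{\Psi(z+w)}$.

In the free case take $f = (z-x)^{-1}$ and $g = (w-x)^{-1}$, and write $G = G_\phi$. Then $A f = G(z) f$, $A g = G(w) g$, and $(w-z) \phi(f g) = G(z) - G(w)$. The result follows from
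\[
(w-z) \phi(x f g) = z G(z) - w G(w) = \bigl(G(z) - G(w)\bigr) \sum_{i,j \geq 0} \kappa_{i+j+1} G(z)^i G(w)^j. \qedhere
\]
\end{proof}

We now write this identity in the basis $Q_k = P_k / \ell_k!$. Define the numbers $a_e(k)$, $a^{(j)}_d(k)$ and $\xi_k$ by
\[
A Q_k = \sum_{e=1}^k a_e(k) Q_{k-e}, \qquad A^j Q_k = \sum_{d=0}^k a^{(j)}_d(k) Q_{k-d}, \qquad \xi_k = \frac{\ell_k^2}{\gamma_{k-1}}.
\]
Then $a_1(k) = 1$, $\phi(Q_{k-1}^2) = \xi_k \phi(Q_k^2)$, $a_d^{(0)}(k) = \delta_{d0}$, and
\begin{equation}
\label{Powers}
a^{(j)}_d(k) = \sum_{\substack{e_1 + \cdots + e_j = d \\ e_1, \ldots, e_j \geq 1}} a_{e_1}(k) \, a_{e_2}(k - e_1) \cdots a_{e_j}(k - e_1 - \cdots - e_{j-1}).
\end{equation}
Finally, put $q_{ij} = \hk_{i+j+1} / (\ell_i! \, \ell_j!)$, and for $0 \leq e \leq k$,
\begin{equation}
\label{E}
E_e(k) = \sum_{i + j \geq 2} q_{ij} \sum_{d=0}^{k-e} a^{(j)}_{d+e}(k) \, a^{(i)}_d(k-e) \, \xi_{k-e} \xi_{k-e-1} \cdots \xi_{k-e-d+1}.
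\end{equation}
Only the cumulants of order at most $2k+1$ appear here.

\begin{Prop}
\label{Prop:Recursion}
Let $k \geq 1$ and $h_0, \ldots, h_{k-1} \neq 0$. Then
\begin{equation}
\label{Recursion}
\gamma_{k-1} = \kappa_2 \ell_k \bigl(1 + E_1(k)\bigr), \qquad a_e(k) = - E_e(k) \quad (2 \leq e \leq k).
\end{equation}
If also $h_k \neq 0$, then $\beta_k = \kappa_1 + \kappa_2 E_0(k)$.
\end{Prop}

\begin{proof}
Apply Lemma~\ref{Lemma:Identity} to $f = Q_{k-e}$ and $g = Q_k$, and divide by $\kappa_2 \phi(Q_{k-e}^2)$. By orthogonality, the terms with $i + j \geq 2$ add up to $E_e(k)$. The remaining terms give $a_e(k)$ if $e \geq 1$, and $\kappa_1/\kappa_2$ if $e = 0$. The left-hand side becomes $\beta_k/\kappa_2$ for $e = 0$, $\gamma_{k-1}/(\kappa_2 \ell_k)$ for $e = 1$, and zero for $e \geq 2$.
\end{proof}

For $e \geq 1$, each monomial in \eqref{E} contains exactly one factor $a_{e'}(k)$, and all its other factors have arguments less than $k$. So each step of the recursion is linear in the new unknowns. This is what leads to a uniform estimate.

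\begin{Thm}
\label{Thm:Main}
Let $\phi$ be a functional with classical or free cumulants $\kappa_j \in \mathbb{C}$. Let $n \geq 1$ and $K > 0$, and suppose that
\begin{equation}
\label{Hypothesis}
\abs{\hk_j} \leq \ell_{j-1}! \, K^{j-2}, \qquad 3 \leq j \leq 2n+1.
\end{equation}
Put $T = 900 K^2 \ell_n$. If $\abs{\kappa_2} > T$, then $\Delta_0, \ldots, \Delta_n \neq 0$, and
\[
\beta_n = \kappa_1 + \sum_{p=1}^\infty \frac{B_p(n)}{\kappa_2^{p-1}}, \qquad
\frac{\gamma_{n-1}}{\ell_n} = \kappa_2 + \sum_{p=1}^\infty \frac{C_p(n)}{\kappa_2^{p-1}}.
\]
Here $B_p(n)$, $C_p(n)$ are universal polynomials in $\hk_3, \hk_4, \ldots$, with
\[
B_1(n) = b \ell_n, \qquad C_1(n) = c \ell_{n-1}, \qquad \abs{B_p(n)} \leq T^p / K, \qquad \abs{C_p(n)} \leq T^p.
\]
\end{Thm}

We need two lemmas. The first contains the estimate, and the second identifies the coefficients.

\begin{Lemma}
\label{Lemma:Estimate}
Suppose that \eqref{Hypothesis} holds and $\abs{\kappa_2} \geq T$. Put $r = 1/(21 K)$ and
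\[
X_k = \sum_{e=1}^k r^e \max_{e \leq l \leq k} \abs{a_e(l)}.
\]
Then for $1 \leq k \leq n$ we have $h_k \neq 0$, and
\[
X_k \leq \tfrac{3}{2} r, \qquad \abs{E_1(k)} \leq \tfrac{1}{2}, \qquad \abs{\xi_k} \leq 0.98 \, r^2, \qquad \abs{E_0(k)} \leq \tfrac{1}{2} r.
\]
\end{Lemma}

\begin{proof}
In both cases, \eqref{Hypothesis} gives $\sum_{i+j=p} \abs{q_{ij}} \leq 2^p K^{p-1}$ for $2 \leq p \leq 2n$. If $0 \leq X \leq \frac{3}{2} r$, then $2 K X \leq 1/7$, and so
\begin{equation}
\label{Third}
\sum_{p \geq 2} 2^p K^{p-1} X^{p-1} \leq \tfrac{1}{3}.
\end{equation}

We use induction on $k$, starting from $h_0 = 1$ and $X_0 = 0$. Assume the result for all indices less than $k$. Then $P_k$ exists, and $X_k$ is finite. Let $1 \leq e \leq l \leq k$. In $r^e E_e(l)$, the factor $r^e$ times the product of the $\xi$'s has modulus at most $r^{d+e} r^d$. Using \eqref{Powers}, distribute these powers of $r$ so that each factor $a_{e'}$ receives $r^{e'}$. All but one of the $i+j$ factors have arguments less than $k$. Therefore
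\begin{equation}
\label{Key}
\sum_{e=1}^k r^e \max_{e \leq l \leq k} \abs{E_e(l)} \leq X_k \sum_{p \geq 2} 2^p K^{p-1} X_{k-1}^{p-1} \leq \tfrac{1}{3} X_k.
\end{equation}
By \eqref{Recursion}, $X_k \leq r + \frac{1}{3} X_k$, that is, $X_k \leq \frac{3}{2} r$. The term $e=1$ of \eqref{Key} now gives $\abs{E_1(k)} \leq \frac{1}{2}$. Hence $\abs{\gamma_{k-1}} \geq \abs{\kappa_2} \ell_k / 2$. So $h_k \neq 0$, and
\[
\abs{\xi_k} \leq \frac{2 \ell_k}{\abs{\kappa_2}} \leq \frac{1}{450 K^2} = 0.98 \, r^2.
\]
With this bound on $\xi_k$, the same argument applies to $e = 0$, with $X_k$ in place of $X_{k-1}$. By \eqref{Third}, it gives $\abs{E_0(k)} \leq \frac{1}{3} X_k \leq \frac{1}{2} r$.
\end{proof}

Let $\phi^\zeta$ be the functional with cumulants $\kappa_1$ and $\zeta^{j-2} \kappa_j$, $j \geq 2$. Passing to $\phi^\zeta$ multiplies $q_{ij}$ by $\zeta^{i+j-1}$. The quantities $a_e(k)$, $\xi_k$, $E_e(k)$ become rational functions of $\zeta$, which are regular at $0$ by Lemma~\ref{Lemma:Estimate}. For negative $k$, we put $\ell_k = k$ in the classical case and $\ell_k = 0$ in the free case.

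\begin{Lemma}
\label{Lemma:Formal}
Each Taylor coefficient in $\zeta$ of $a_e(k)$, $\xi_k$ and $E_e(k)$ is obtained by substituting $y_i = \ell_{k-i}/\kappa_2$ into a homogeneous polynomial in $y_0, y_1, \ldots$. This polynomial does not depend on $k$, and its coefficients are polynomials in the $\hk_j$. For $E_0$ and $E_1$, the series have the form
\[
E_0 = \sum_{p \geq 1} \zeta^{2p-1} \mathbf{B}_p(y), \qquad E_1 = \sum_{p \geq 1} \zeta^{2p} \mathbf{C}_p(y),
\]
where $\mathbf{B}_p, \mathbf{C}_p$ are homogeneous of degree $p$. Moreover $\mathbf{B}_1 = b y_0$, $\mathbf{C}_1 = c y_1$, and up to terms involving only cumulants of lower order,
\begin{equation}
\label{Triangular}
\mathbf{B}_p = \frac{\hk_{2p+1}}{(\ell_p!)^2} \, y_0 \cdots y_{p-1} + \ldots, \qquad
\mathbf{C}_p = \frac{\hk_{2p+2}}{\ell_p! \, \ell_{p+1}!} \, y_1 \cdots y_p + \ldots.
\end{equation}
\end{Lemma}

\begin{proof}
In the ring $\mathbb{C}[y_0, y_1, \ldots][[\zeta]]$, let $S$ be the shift $y_i \mapsto y_{i+1}$. Consider the system
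\[
a_1 = 1, \qquad a_e = - E_e \quad (e \geq 2), \qquad \xi = \frac{y_0}{1 + E_1},
\]
where $a_d^{(j)} = \sum a_{e_1} (S^{e_1} a_{e_2}) \cdots$ as in \eqref{Powers}, and
\[
E_e = \sum_{i+j \geq 2} \zeta^{i+j-1} q_{ij} \sum_{d \geq 0} a^{(j)}_{d+e} \; S^e \bigl( a^{(i)}_d \, \xi \, (S \xi) \cdots (S^{d-1} \xi) \bigr).
\]
Give $\zeta$ weight $1$ and each $y_i$ weight $-2$. We look for $a_e$ of weight $e-1$ and $\xi$ of weight $-2$. The term of $E_e$ with indices $i, j, d$ then has weight $e-1$ and degree at least $d$ in $y$. It vanishes unless $i \leq d$ and $j \leq d+e$. So only finitely many terms contribute to each power of $\zeta$. Since every term has an explicit factor of $\zeta$, iteration produces a unique solution. The weights give the homogeneity, and the stated form of $E_0$ and $E_1$.

Now substitute $y_i = \ell_{k-i}/\kappa_2$. The shift $S$ becomes $k \mapsto k-1$, and $\xi$ vanishes at $k=0$. So for $0 \leq e \leq k$, the terms with $d > k-e$ disappear, and we obtain a solution in $\mathbb{C}[[\zeta]]$ of equations \eqref{E} and \eqref{Recursion} for $\phi^\zeta$. Such a solution is unique, again because of the factor of $\zeta$. So it consists of the Taylor series in question.

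The lowest order terms are $a_2 = - q_{02} \zeta + \ldots$, $\mathbf{B}_1 = q_{11} y_0 = b y_0$, and $\mathbf{C}_1 = (q_{12} - q_{11} q_{02}) y_1 = c y_1$. Finally, $\hk_j$ always comes with $\zeta^{j-2}$. So the coefficient of $\zeta^{j-2}$ contains no higher cumulants, and contains $\hk_j$ only in a term linear in the cumulants. The linear terms are found by putting $a_e = \delta_{e1}$ and $\xi = y_0$ in the formula for $E_e$. This gives \eqref{Triangular}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Put $B_p(n) = \mathbf{B}_p(\ell_n, \ell_{n-1}, \ldots)$, and define $C_p(n)$ in the same way. Let $\sigma = (\abs{\kappa_2}/T)^{1/2} > 1$. For $\abs{\zeta} \leq \sigma$, the functional $\phi^\zeta$ satisfies the hypotheses of Lemma~\ref{Lemma:Estimate} with $\sigma K$ in place of $K$. So its Hankel determinants up to order $n$ do not vanish. The functions $E_0(n)$ and $E_1(n)$ are holomorphic on this disk, and are bounded by $1/(42 \sigma K)$ and $1/2$. The Cauchy estimates give
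\[
\frac{\abs{B_p(n)}}{\abs{\kappa_2}^p} \leq \frac{\sigma^{-2p}}{42 K}, \qquad \frac{\abs{C_p(n)}}{\abs{\kappa_2}^p} \leq \frac{\sigma^{-2p}}{2}.
\]
It remains to put $\zeta = 1$ and use Proposition~\ref{Prop:Recursion}.
\end{proof}

Denote $\bar B_p = \mathbf{B}_p(1, 1, \ldots)$ and $\bar C_p = \mathbf{C}_p(1, 1, \ldots)$. In the classical case $B_p(n)$ is a polynomial in $n$ of degree at most $p$, as was shown in \cite{WB}, and $\bar B_p$ is the coefficient of $n^p$. In the free case $B_p(n) = \bar B_p$ for large $n$. The same holds for $C_p(n)$.

\section{The classical and free convolutions.}

In this section $\kappa_j$ are the cumulants of a measure $\mu$, and $\Delta_n(t), \beta_n(t), \gamma_n(t)$ refer to $\mu_t$.

\begin{Thm}
\label{Thm:Semigroup}
For the classical, respectively free, convolution, the following are equivalent.
\begin{enumerate}
\item[(a)]
$\int e^{\varepsilon \abs{x}} \,d\mu(x) < \infty$ for some $\varepsilon > 0$, respectively $\mu$ has compact support.
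\item[(b)]
There is an $M$ such that for all $n \geq 1$ and all complex $t$ with $\abs{t} \geq M \ell_n$, we have $\Delta_n(t) \neq 0$ and
\[
\abs{\beta_n(t) - \kappa_1 t - b \ell_n} \leq M \frac{\ell_n^2}{\abs{t}}, \qquad
\abs{\frac{\gamma_{n-1}(t)}{\ell_n} - \kappa_2 t - c \ell_{n-1}} \leq M \frac{\ell_n^2}{\abs{t}}.
\]
\end{enumerate}
\end{Thm}

\begin{proof}
Condition (a) says that the cumulant generating function has a positive radius of convergence. Equivalently, \eqref{Hypothesis} holds for all $n$ with a single $K$. Apply Theorem~\ref{Thm:Main} to $\mu_t$, whose variance is $\kappa_2 t$. For $\kappa_2 \abs{t} \geq 2T$, the terms with $p \geq 2$ add up to $O(T^2/\abs{t})$. This is (b).

Assume (b). In the classical case take $t = \lceil M n \rceil$. Then $\abs{\beta_k(t) - \kappa_1 t}$ and $\gamma_{k-1}(t)^{1/2}$ are $O(n)$ for $k \leq n$. Using Jensen's inequality, and computing the moments of $\mu_t$ from its Jacobi matrix, we get
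\[
\int (x - \kappa_1)^{2n} \,d\mu(x) \leq \int (x - \kappa_1 t)^{2n} \,d\mu_t(x) \leq (M' n)^{2n}.
\]
So $\mu$ has an exponential moment. In the free case take $t = \lceil M \rceil$. The Jacobi parameters of $\mu_t$ are bounded, so its moments and free cumulants grow at most geometrically. The same is then true for $\mu$.
\end{proof}

\begin{Remark}
In the classical case the radius $M n$ cannot be replaced by $o(n)$ for any $\mu$ with $c \neq 0$. Indeed, $\Delta_n = \prod_{k=1}^n \gamma_{k-1}^{n+1-k}$. So by Theorem~\ref{Thm:Main}, $\Delta_n(t)$ is a polynomial of degree $n(n+1)/2$, and the mean of its zeros is $- c (n-1)/(3 \kappa_2)$. The order of the error is also optimal in general, since
\[
B_2(n) = \tfrac{1}{4} n (n-1) (\hk_5 - 4 \hk_3 \hk_4 + 3 \hk_3^3),
\]
see \cite{WB}.
\end{Remark}

Fractional classical convolution powers usually do not exist. The next result shows that they always exist up to an order proportional to $t$.

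\begin{Cor}
Let $\kappa_j$ be any real numbers with $\kappa_2 > 0$ and $\abs{\hk_j} \leq (j-1)! \, K^{j-2}$ for $j \geq 3$. For each real $t > 900 K^2 n / \kappa_2$, there is a probability measure whose classical cumulants of orders $j \leq 2n+1$ are $t \kappa_j$.
\end{Cor}

\begin{proof}
By Lemma~\ref{Lemma:Estimate}, the numbers $\gamma_0(t), \ldots, \gamma_{n-1}(t)$ are positive. The spectral measure of the corresponding Jacobi matrix of size $n+1$ has the required moments.
\end{proof}

The Bernoulli distribution, for which $\gamma_n(t) = (n+1)(t-n) \kappa_2$, shows that the linear order is the right one. In the free case the same argument gives a measure with all of its cumulants prescribed, a fact which goes back to \cite{BV}.

For the next theorem, suppose that \eqref{Hypothesis} holds for all $n$, and put $s_0 = \kappa_2 / (900 K^2)$. Letting $n \to \infty$ in the bounds of Theorem~\ref{Thm:Main}, we see that the series
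\[
\mathsf{b}(s) = \kappa_1 + \kappa_2 \sum_{p \geq 1} \bar B_p \, (s/\kappa_2)^p, \qquad
\mathsf{g}(s) = \kappa_2 + \kappa_2 \sum_{p \geq 1} \bar C_p \, (s/\kappa_2)^p
\]
converge for $\abs{s} < s_0$.

\begin{Thm}
\label{Thm:Limit}
Let $\mu$ satisfy the conditions of Theorem~\ref{Thm:Semigroup}.
\begin{enumerate}
\item[(a)]
If $n \to \infty$ and $\ell_n / t \to s$, where $\abs{s} < s_0$, then
\[
\frac{\beta_n(t)}{t} \to \mathsf{b}(s), \qquad \frac{\gamma_{n-1}(t)}{\ell_n t} \to \mathsf{g}(s).
\]
\item[(b)]
The functions $\mathsf{b}, \mathsf{g}$ determine $\mu$. They are both affine if and only if $\mu$ belongs to the Meixner, respectively free Meixner, class.
\item[(c)]
In the classical case, let $I$ be the Legendre transform of $\Psi$. For $0 < s < s_0$, the numbers $\mathsf{b} = \mathsf{b}(s)$ and $\alpha = \sqrt{s \, \mathsf{g}(s)}$ satisfy
\[
\int_0^\pi I'(\mathsf{b} + 2 \alpha \cos \theta) \,d\theta = 0, \qquad
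\frac{\alpha}{\pi} \int_0^\pi I'(\mathsf{b} + 2 \alpha \cos \theta) \cos \theta \,d\theta = s.
\]
\end{enumerate}
\end{Thm}

\begin{proof}
Since $B_p(n)/\ell_n^p \to \bar B_p$ and $C_p(n)/\ell_n^p \to \bar C_p$, part (a) follows from Theorem~\ref{Thm:Main} by dominated convergence.

By \eqref{Triangular}, the numbers $\bar B_1, \bar C_1, \bar B_2, \ldots$ determine $\hk_3, \hk_4, \hk_5, \ldots$ in turn. The measure $\mu$ is determined by its moments, so $\mathsf{b}$ and $\mathsf{g}$ determine it. For the semigroup \eqref{Meixner}, $\bar B_p = \bar C_p = 0$ for all $p \geq 2$. If the same holds for $\mu$, then $\mu$ has the cumulants of the Meixner functional with the same $\kappa_1, \kappa_2, b, c$. This proves (b).

For (c), let $n/t \to s$ with $t$ real, and fix $e$ and $i$. By Lemma~\ref{Lemma:Estimate}, $a_e(n-i)$ and $\xi_{n-i}$ are uniformly bounded functions of $\zeta$ on a disk of radius greater than $1$. By Lemma~\ref{Lemma:Formal}, their Taylor coefficients have limits independent of $i$. So their values at $\zeta = 1$ have real limits $\bar a_e$ and $\bar \xi$. Here $\bar \xi = s / \mathsf{g}(s) \leq 0.98 \, r^2$ and $\sum_e \abs{\bar a_e} r^e \leq \frac{3}{2} r$.

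The proof of Lemma~\ref{Lemma:Estimate} shows that the terms of \eqref{E} with $d \geq D$ contribute $O(0.98^D)$, uniformly in $n$. So we may pass to the limit in \eqref{E}. If $a(w) = \sum_e \bar a_e w^e$, the limit of $E_e(n)$ is the coefficient of $w^e$ in $\sum_{i+j \geq 2} q_{ij} \, a(\bar \xi / w)^i a(w)^j$. Proposition~\ref{Prop:Recursion} and the symmetry $w \leftrightarrow \bar \xi / w$ now give
\[
\Psi' \bigl( a(w) + a(\bar \xi / w) \bigr) = \mathsf{b}(s) + \mathsf{g}(s) (w + \bar \xi / w), \qquad \abs{w} = \bar \xi^{1/2}.
\]
The argument of $\Psi'$ is real, and has modulus at most $3r < 1/K$. Since $I'$ is the inverse function of $\Psi'$, and $\alpha = \mathsf{g}(s) \bar \xi^{1/2}$, we obtain
\[
I'(\mathsf{b} + 2 \alpha \cos \theta) = 2 \sum_{e \geq 1} \bar a_e \bar \xi^{e/2} \cos (e \theta).
\]
The two equations follow, because $\bar a_1 = 1$ and $\alpha \bar \xi^{1/2} = s$.
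\end{proof}

\begin{Remark}
The equations in (c) are the endpoint conditions for the equilibrium measure in the external field $I$, in agreement with the calculation in \cite{WB}. The proofs of (a) and (c) use only the convergence of $\kappa_j(\mu_t)/t$, with a positive limit for $j=2$, and a uniform constant in \eqref{Hypothesis}. So they apply to any family of measures with these two properties. This covers the extensive systems of \cite{WB} whenever their cumulants satisfy such a bound.
\end{Remark}

\section{The two-state free convolution.}

The two-state free cumulants $\widetilde\kappa_j$ of a pair $(\widetilde\mu, \mu)$ were introduced in \cite{BLS}. The semigroup $(\widetilde\mu_t, \mu_t)$ generated by the pair consists of the free convolution semigroup $\mu_t$, and the functionals $\widetilde\mu_t$ with
\begin{equation}
\label{Two-state}
F_{\widetilde\mu_t}(z) = z - t \sum_{j \geq 1} \widetilde\kappa_j F_{\mu_t}(z)^{1-j}.
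\end{equation}
Below, $\kappa_j, b, c$ refer to the free cumulants of $\mu$. We put $\widetilde b = \widetilde\kappa_3 / \widetilde\kappa_2$ and $\widetilde c = \widetilde\kappa_4 / \widetilde\kappa_2 - \widetilde b^2$.

\begin{Thm}
Let $\widetilde\mu$ and $\mu$ have compact support. Then all the Jacobi parameters of $\widetilde\mu_t$ are holomorphic in a common region $\abs{t} \geq M$. They satisfy
\[
\widetilde\beta_0(t) = \widetilde\kappa_1 t, \quad \widetilde\gamma_0(t) = \widetilde\kappa_2 t, \quad
\widetilde\beta_1(t) = \widetilde b + \kappa_1 t, \quad \widetilde\gamma_1(t) = \widetilde c + \kappa_2 t,
\]
and uniformly in $n \geq 2$,
\[
\widetilde\beta_n(t) = b + \kappa_1 t + O(1/\abs{t}), \qquad \widetilde\gamma_n(t) = c + \kappa_2 t + O(1/\abs{t}).
\]
\end{Thm}

Without the error terms, these are exactly the two-state free Meixner parameters of \cite{AM}.

\begin{proof}
We reduce to the free case by stripping, as in \cite{An}. Let $\rho$ be the functional with moments $\widetilde\kappa_{j+2} / \widetilde\kappa_2$, and let $\tau_t$ be the stripped functional of $\widetilde\mu_t$. By \eqref{Two-state}, $F_{\tau_t} = F_\rho \circ F_{\mu_t}$. Since $F_{\mu_t}^{-1}(z) = z + t \sum_j \kappa_j z^{1-j}$,
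\[
F_{\tau_t}^{-1}(z) = F_\rho^{-1}(z) + t \sum_{j \geq 1} \kappa_j \bigl(F_\rho^{-1}(z)\bigr)^{1-j}.
\]
So the free cumulants of $\tau_t$ have the form $u_j + t v_j$. The sequences $u_j, v_j$ grow at most geometrically, because all these series converge near infinity. Expanding, we find $u_1 = \widetilde b$, $u_2 = \widetilde c$, and
\[
v_1 = \kappa_1, \quad v_2 = \kappa_2, \quad v_3 = \kappa_3 - \widetilde b \kappa_2, \quad v_4 = \kappa_4 - 2 \widetilde b \kappa_3 + (\widetilde b^2 - \widetilde c) \kappa_2.
\]
This gives $\widetilde\beta_1(t)$ and $\widetilde\gamma_1(t)$. As $v_2 \neq 0$, for large $\abs{t}$ the functional $\tau_t$ satisfies \eqref{Hypothesis} with $K$ independent of $n$ and $t$. Up to $O(1/\abs{t})$, its parameters $b$ and $c$ are
\[
v_3/v_2 = b - \widetilde b, \qquad v_4/v_2 - (v_3/v_2)^2 = c - \widetilde c.
\]
It remains to apply Theorem~\ref{Thm:Main} to $\tau_t$.
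\end{proof}

\section{Infinitely divisible distributions.}

We now fix $t > 0$ and let $n \to \infty$. In this section $\mu$ is classically infinitely divisible, with L\'evy measure $\nu$, and
\[
\Gamma_n(t) = \bigl( \gamma_0(t) \cdots \gamma_{n-1}(t) \bigr)^{1/n} = h_n(t)^{1/n}.
\]
For a Gaussian distribution, $\Gamma_n(t) \sim \kappa_2 t n / e$.

\begin{Defn}
We say that $\mu$ is of \emph{lattice type} if it has no Gaussian component, and $\supp \nu$ is a finite subset of $d \mathbb{Z}$ for some $d > 0$. Take the largest such $d$, and let $[-m_- d, m_+ d]$ be the smallest interval containing $0$ and $\supp \nu$. The \emph{degree} of $\mu$ is $m = m_+ + m_-$. We put
\[
\lambda_\pm = \nu(\{\pm m_\pm d\}), \qquad \lambda = \lambda_+^{m_+/m} \lambda_-^{m_-/m},
\]
where a factor with zero exponent is omitted.
\end{Defn}

\begin{Thm}
\label{Thm:Growth}
Let $\mu$ be infinitely divisible, and let $t > 0$.
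\begin{enumerate}
\item[(a)]
If $\mu$ is of lattice type and has degree $m$, then
\[
\Gamma_n(t) \sim d^2 (m \lambda t)^{1/m} (n/e)^{2 - 1/m}.
\]
\item[(b)]
If $\mu$ is neither Gaussian nor of lattice type, then $\Gamma_n(t) \geq n^{2 - o(1)}$. If in addition $\mu$ has an exponential moment, then $\Gamma_n(t) = O(n^2)$ and $\Gamma_n(t) / \Gamma_n(1) \to 1$.
\end{enumerate}
\end{Thm}

\begin{proof}[Proof of part \textup{(a)}]
After an affine change of variable, $d = 1$, $m_+ \geq 1$, and $\mu_t$ is a compound Poisson distribution on $\mathbb{Z}$. Let $w_j = \mu_t(\{j\})$. For each sign with $m_\pm > 0$, we claim that as $j \to +\infty$,
\begin{equation}
\label{Weights}
- \log w_{\pm j} = \frac{j}{m_\pm} \log \frac{j}{e m_\pm \lambda_\pm t} + o(j).
\end{equation}
It suffices to consider the plus sign. For the upper bound on $w_j$, use $w_j \leq e^{t \Psi(\theta) - j \theta}$, with $e^{m_+ \theta} = j / (m_+ \lambda_+ t)$. For the lower bound, note that sums of jumps represent every residue modulo $m_+$. So each large $j$ is a sum of $j/m_+ + O(1)$ jumps of size $m_+$ and boundedly many other jumps. The probability of this one configuration has the required size.

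Put $\Lambda_n = \frac{n}{m} \log \frac{n}{e m \lambda t}$. If $m_- = 0$, let $n_+ = n$ and $n_- = 0$. Otherwise choose integers
\[
n_\pm = \frac{m_\pm n}{m} \Bigl( 1 + \frac{\log (\lambda_\pm / \lambda)}{\log n} \Bigr) + O(1), \qquad n_+ + n_- = n,
\]
which is possible by the definition of $\lambda$. By \eqref{Weights}, $w_{\pm n_\pm} = e^{-\Lambda_n + o(n)}$ whenever $m_\pm > 0$.

The $n$-th finite difference of $P_n$ equals $n!$. Evaluate it at the points $j_i = i - n_-$, $0 \leq i \leq n$. If $m_- = 0$, first shift these points to the right by a fixed amount, so that they all have positive mass. By the Cauchy--Schwarz inequality,
\[
(n!)^2 \leq h_n(t) \sum_{i=0}^n \binom{n}{i}^2 \frac{1}{w_{j_i}}.
\]
By \eqref{Weights}, all $1/w_{j_i} \leq e^{\Lambda_n + o(n)}$. For $\varepsilon n \leq i \leq (1 - \varepsilon) n$ this bound improves by a factor $n^{-\delta n}$, with $\delta = \delta(\varepsilon) > 0$. For the other $i$, $\log \binom{n}{i} \leq n \varepsilon \log (e/\varepsilon)$. Since $\varepsilon$ is arbitrary, $h_n(t) \geq (n!)^2 e^{-\Lambda_n + o(n)}$.

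On the other hand, $P_n$ has the least norm among monic polynomials of degree $n$. Comparing it with the one which vanishes at $-n_-, \ldots, n_+ - 1$, we get
\[
h_n(t) \leq (n!)^2 \sum_{p \geq 0} \binom{n+p}{p}^2 \bigl( w_{n_+ + p} + w_{-n_- - 1 - p} \bigr).
\]
By \eqref{Weights}, both weights are at most $e^{-\Lambda_n + o(n)} n^{-p/(2m)}$, uniformly in $p$. Also $\binom{n+p}{p} \leq (1 + \varepsilon)^{n+p} \varepsilon^{-p}$ for every $\varepsilon > 0$. So $h_n(t) = (n!)^2 e^{-\Lambda_n + o(n)}$, and Stirling's formula gives the result.
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
Throughout, $M$ denotes constants independent of $n$. Let $\rho$ be the measure $y^2 \,d\nu(y)$, together with an atom at $0$ equal to the variance of the Gaussian component. Then $\kappa_{j+2} = \int y^j \,d\rho$. With $e_y(z) = (e^{yz} - 1)/y$ and $e_0(z) = z$, we have the identity of formal series
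\[
H(z,w) := \Psi(z+w) - \Psi(z) - \Psi(w) = \int e_y(z) e_y(w) \,d\rho(y).
\]
Define polynomials $W_i$ by $\sum_i W_i(x) z^i = e^{zx - t \Psi(z)}$. The leading coefficient of $W_i$ is $1/i!$, and the Gram matrix of the $W_i$ in $L^2(\mu_t)$ has the generating function $e^{t H(z,w)}$.

For $u = (u_0, \ldots, u_n) \in \mathbb{R}^{n+1}$ and a series $f$, put $u(f) = \sum_i u_i [z^i] f$. Expanding $e^{tH}$, we find that the squared norm of $\sum_i u_i W_i$ is
\[
N_t(u) = \sum_{l=0}^n \frac{t^l}{l!} D_l(u), \qquad D_l(u) = \int u(e_{y_1} \cdots e_{y_l})^2 \,d\rho^{\otimes l}.
\]
This is the usual chaos decomposition. It follows that
\begin{equation}
\label{Minimum}
h_n(t) = (n!)^2 \min \{ N_t(u) : u_n = 1 \}.
\end{equation}
In particular, $h_n(t)$ is nondecreasing in $t$.

Let $V_k$ be the space of series
\[
f = \sum_{l=0}^k \int g_l(y_1, \ldots, y_l) \, e_{y_1} \cdots e_{y_l} \,d\rho^{\otimes l},
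\]
where the $g_l$ are real polynomials. Let $\|f\|_k$ be the infimum of $\sum_l \|g_l\|_{L^2}$ over all such representations. Then $V_k V_{k'} \subset V_{k+k'}$ and $\|f g\|_{k+k'} \leq \|f\|_k \|g\|_{k'}$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{Duality}
u(f)^2 \leq \|f\|_k^2 \; k! \, \max(1, t^{-k}) \, N_t(u).
\end{equation}

Fix $\delta > 0$. We claim that some $V_k$ contains a series $f = z^L + O(z^{L+1})$ with $1 \leq k \leq \delta L$. If $\supp \rho$ is infinite, take $k=1$, $g_0 = 0$, and let $g_1$ be an orthogonal polynomial of degree $L-1$ for $\rho$. If $\supp \rho$ is finite, then $e_y \in V_1$ for each $y \in \supp \rho$. By hypothesis, the support contains either $0$ and a point $y \neq 0$, or two incommensurable points $y, y'$. So $V_k$ contains the linearly independent functions $z^i e^{j y z}$, respectively $e^{(i y' + j y) z}$, for $i + j \leq k$. There are more than $k^2/2 + 1$ of them, so a nonzero linear combination vanishes at $0$ to a finite order $L \geq k^2/2$. The claim follows.

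Let $f_1 = \kappa_2^{-1} \int e_y \,d\rho = z + O(z^2)$. For $i = j L + p$ with $0 \leq p < L$, put
\[
U_i = f^j f_1^p = z^i + O(z^{i+1}).
\]
For $i \leq n$, $U_i$ lies in $V_{jk+p}$ and has norm at most $M^n$, and $jk + p \leq \delta n + L$. So by \eqref{Duality},
\begin{equation}
\label{Coefficients}
u(U_i)^2 \leq M^n \lceil \delta n \rceil! \, N_t(u), \qquad 0 \leq i \leq n.
\end{equation}
Since $u(U_n) = u_n$, \eqref{Minimum} gives $\Gamma_n(t) \geq n^{2 - \delta}/M$. This is the first assertion.

Now suppose that $\mu$ has an exponential moment. Then $H$, $f$ and $f_1$ are analytic near the origin. Taking $u = (0, \ldots, 0, 1)$ in \eqref{Minimum}, we get $h_n(t) \leq (n!)^2 M^n$, so that $\Gamma_n(t) = O(n^2)$. Similarly, for $l \leq n$,
\begin{equation}
\label{Chaos-bound}
D_l(u)^{1/2} \leq \sum_{i=0}^n \abs{u_i} \bigl( [z^i w^i] H^l \bigr)^{1/2} \leq M^n \max_i \abs{u_i}.
\end{equation}

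In the local coordinate $\omega = f^{1/L} = z + O(z^2)$, we have $U_i = \omega^i (f_1/\omega)^p$, with $p < L$. So the coefficient of $\omega^{i+j}$ in $U_i$ is bounded by $M^j$, uniformly in $i$. The inverse of this unitriangular matrix has its entries on the $j$-th diagonal bounded by $(2M)^j$. Consequently, modulo $z^{n+1}$, each $z^i$ is a linear combination of $U_0, \ldots, U_n$ with coefficients bounded exponentially in $n$. Therefore \eqref{Coefficients} remains true, with a larger $M$, when $u(U_i)$ is replaced by $u_i$.

Let $t < t'$, and let $u$ attain the minimum in \eqref{Minimum} at time $t$. Split the sum $N_{t'}(u)$ at $l = 2 \delta n$, and use \eqref{Chaos-bound} for the larger values of $l$. We obtain
\[
1 \leq \frac{h_n(t')}{h_n(t)} \leq \frac{N_{t'}(u)}{N_t(u)} \leq \Bigl( \frac{t'}{t} \Bigr)^{2 \delta n} + M^n \frac{\lceil \delta n \rceil!}{\lceil 2 \delta n \rceil!}.
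\]
The last term tends to zero. Since $\delta$ is arbitrary, $\Gamma_n(t') / \Gamma_n(t) \to 1$.
\end{proof}

\begin{Cor}
An infinitely divisible distribution with $\gamma_n = o(n^{3/2})$ is Gaussian, or an affine image of a Poisson distribution.
\end{Cor}

\begin{proof}
Here $\Gamma_n(1) = o(n^{3/2})$. By Theorem~\ref{Thm:Growth}, $\mu$ is Gaussian, or is of lattice type with degree $1$. In the second case $\nu$ is a single atom.
\end{proof}

\section{The monotone convolution.}

The monotone convolution powers of $\mu$ are obtained by iterating $F_\mu$. In this section $\kappa_j$ are the monotone cumulants \cite{HS}, so that $F_t = F_{\mu_t}$ is the formal solution of
\begin{equation}
\label{Flow}
\partial_t F_t = - \sum_{j \geq 1} \kappa_j F_t^{1-j}, \qquad F_0(z) = z.
\end{equation}
In \cite[Section~4]{AM} it was left open whether there is a four-parameter family with linear Jacobi parameters, and whether polynomials of higher degree can occur. Both answers are negative.

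\begin{Prop}
The Jacobi parameters of a monotone convolution semigroup are polynomials in $t$ if and only if
\[
F_t(z) = b + \sqrt{(z-b)^2 - 2 \kappa_2 t}
\]
for some real $b$. In this case $\beta_0 = 0$ and $\gamma_0 = \kappa_2 t$, while $\beta_n = b$ and $\gamma_n = \kappa_2 t/2$ for $n \geq 1$.
\end{Prop}

\begin{proof}
These functions form a composition semigroup, and their continued fractions are as stated. Conversely, suppose that all the Jacobi parameters are polynomials. Replacing $F_t(z)$ by $F_t(z+b) - b$ only subtracts $b$ from $\beta_1, \beta_2, \ldots$. After such a change and a dilation, we may assume that $\kappa_2 = 1$ and $\kappa_3 = 0$. Write
\[
F_t(z) = z - \kappa_1 t - t \sum_{j \geq 0} s_j(t) z^{-j-1},
\]
so that $s_j$ are the moments of the stripped functional. From \eqref{Flow},
\begin{gather*}
s_1 = \tfrac{1}{2} \kappa_1 t, \qquad s_2 = \kappa_4 + \tfrac{1}{2} t + \tfrac{1}{3} \kappa_1^2 t^2, \\
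s_3 = \kappa_5 + \tfrac{3}{2} \kappa_1 \kappa_4 t + \tfrac{5}{6} \kappa_1 t^2 + \tfrac{1}{4} \kappa_1^3 t^3.
\end{gather*}
Passing to the central moments,
\[
\gamma_1 = \kappa_4 + \tfrac{1}{2} t + \tfrac{1}{12} \kappa_1^2 t^2, \qquad
\gamma_1 (\beta_2 - \beta_1) = \kappa_5 + \tfrac{1}{12} \kappa_1 t^2.
\]
The first polynomial can divide the second only if $\kappa_1 = \kappa_5 = 0$. Then $\beta_1 = \beta_2 = 0$ and $\gamma_1 = \kappa_4 + t/2$. The next even coefficients in \eqref{Flow} give
\begin{align*}
s_4 & = \kappa_6 + 2 \kappa_4 t + \tfrac{1}{2} t^2 = \gamma_1 (\gamma_1 + \gamma_2), \\
s_6 & = \kappa_8 + \bigl(3 \kappa_6 + \tfrac{3}{2} \kappa_4^2\bigr) t + \tfrac{23}{6} \kappa_4 t^2 + \tfrac{5}{8} t^3
= \gamma_1 (\gamma_1 + \gamma_2)^2 + \gamma_1 \gamma_2 (\gamma_3 + \beta_3^2).
\end{align*}
Since $\gamma_1$ divides $s_4$, we get $\kappa_6 = 2 \kappa_4^2$ and $\gamma_2 = \gamma_1$. So $s_6$ has a multiple root at $t = -2 \kappa_4$. But its derivative at that point is $- \kappa_4^2/3$. Hence $\kappa_4 = 0$.

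Finally, suppose that $\kappa_j \neq 0$ for some $j \geq 5$, and take the least such $j$. Write $j = 2n+1$ or $j = 2n+2$, where $n \geq 2$. The moments of order less than $j$ agree with those of the semigroup $\sqrt{z^2 - 2t}$, and the $j$-th moments differ by $t \kappa_j$. So $\beta_n$, respectively $\gamma_n$, differs from its value for that semigroup by $t \kappa_j / h_n = \kappa_j (2/t)^{n-1}$. This is not a polynomial.
\end{proof}

\begin{thebibliography}{BLS}

\bibitem[An]{An}
M.~Anshelevich, \emph{Free evolution on algebras with two states II}, arXiv:1204.0289.

\bibitem[AM]{AM}
M.~Anshelevich and W.~M{\l}otkowski, \emph{Semigroups of distributions with linear Jacobi parameters}, arXiv:1001.1540.

\bibitem[Ba]{Ba}
A.~D. Barbour, \emph{Asymptotic expansions based on smooth functions in the central limit theorem}, Probab. Theory Related Fields \textbf{72} (1986).

\bibitem[BV]{BV}
H.~Bercovici and D.~Voiculescu, \emph{Superconvergence to the central limit and failure of the Cram\'er theorem for free random variables}, Probab. Theory Related Fields \textbf{103} (1995).

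\bibitem[BLS]{BLS}
M.~Bo\.zejko, M.~Leinert, and R.~Speicher, \emph{Convolution and limit theorems for conditionally free random variables}, Pacific J. Math. \textbf{175} (1996).

\bibitem[Ch]{Ch}
T.~S. Chihara, \emph{An introduction to orthogonal polynomials}, Gordon and Breach, 1978.

\bibitem[HS]{HS}
T.~Hasebe and H.~Saigo, \emph{The monotone cumulants}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{47} (2011).

\bibitem[H]{H}
L.~C.~L. Hollenberg, \emph{Plaquette expansion in lattice Hamiltonian models}, Phys. Rev. D \textbf{47} (1993), 1640.

\bibitem[Le]{Le}
F.~Lehner, \emph{Cumulants, lattice paths, and orthogonal polynomials}, Discrete Math. \textbf{270} (2003).

\bibitem[Li]{Li}
B.~G. Lindsay, \emph{On the determinants of moment matrices}, Ann. Statist. \textbf{17} (1989).

\bibitem[Ml]{Ml}
W.~M{\l}otkowski, \emph{Combinatorial relation between free cumulants and Jacobi parameters}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{12} (2009).

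\bibitem[NS]{NS}
A.~Nica and R.~Speicher, \emph{Lectures on the combinatorics of free probability}, Cambridge University Press, 2006.

\bibitem[SS]{SS}
L.~Saulis and V.~A. Statulevi\v{c}ius, \emph{Limit theorems for large deviations}, Kluwer, 1991.

\bibitem[WB]{WB}
N.~S. Witte and D.~Bessis, \emph{The Lanczos algorithm for extensive many-body systems in the thermodynamic limit}, arXiv:math-ph/9907016.

\bibitem[WH]{WH}
N.~S. Witte and L.~C.~L. Hollenberg, \emph{Plaquette expansion proof and interpretation}, Z. Phys. B \textbf{95} (1994).

\end{thebibliography}

\end{document}
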